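\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DK}{DK}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
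\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\id}{\mathrm{id}}

\title{Murphy's law for unipotent homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p>0$, we prove that every simply connected commutative dg algebra of finite type agrees, in degrees less than $n$, with the derived ring $R\Gamma(X,\mathscr O)$ of a smooth projective variety $X$ of dimension $n$. In other words, all the algebraic models of Sullivan's theory occur, in any finite range, as unipotent homotopy types in the sense of Mondal and Reinecke. In particular, every connected graded-commutative algebra of finite type without elements of degree one is $H^*(X,\mathscr O)$ below the top degree, and the Massey products can be prescribed as well. Both assertions are false in characteristic zero. We deduce them from a Kan--Thurston theorem for infinitesimal group schemes, which holds more generally for cosimplicial divided power algebras.
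\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we study which homotopy types are visible in the coherent cohomology of smooth projective varieties. We work over an algebraically closed field $k$ of characteristic $p>0$. We will see that, once $H^1(X,\cO)$ vanishes and the top degree is left aside, the algebra $H^*(X,\cO)$ obeys no law other than graded commutativity. Let us first describe the context.

Mondal and Reinecke \cite{MR} attach to a scheme $X$ its \emph{unipotent homotopy type} $\UU(X)=\Spec R\Gamma(X,\cO)$, which is an affine stack in the sense of To\"en \cite{Toe}. They show that it encodes the unipotent fundamental group scheme, the $p$-adic \'etale homotopy groups and certain Artin--Mazur formal groups. They determine it for curves, abelian varieties and Calabi--Yau varieties, and they ask whether their formal spheres can be approximated by smooth proper schemes. Behind this lies a basic problem: which affine stacks come from smooth projective varieties?

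Over $\mathbf C$, there are strong restrictions. The dg algebra $R\Gamma(X,\cO)$ is formal \cite{DGMS,NT}, and Hodge symmetry forces $H^*(X,\cO)$ to satisfy the pointwise identities of differential forms (see Example~\ref{ex:charzero}). In characteristic $p$, the main source of examples is the Godeaux--Serre construction, which approximates the classifying stack of a finite group scheme \cite{Ser,Ray,ABM,Kot}. Bassan \cite{Bas} has used it to realize every finite group scheme as a fundamental group scheme. Other work prescribes Hodge numbers or their residues modulo an integer \cite{Sch,DP}, or produces particular nonzero differentials in the Hodge-to-de Rham spectral sequence \cite{Pet,Che}. We prescribe the whole multiplicative structure.

\begin{theorem}\label{thm:algebra}
Let $A$ be a nonnegatively graded, graded-commutative $k$-algebra with $A^0=k$, $A^1=0$ and $\dim A^i<\infty$ for all $i$. For every $n\ge2$, there is a smooth projective variety $X$ of dimension $n$ over $k$ and an isomorphism of graded algebras
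\[ H^*(X,\cO)/H^n(X,\cO)\simeq A/A^{\ge n}. \]
\end{theorem}

When $p=2$, elements of odd degree are allowed to have nonzero squares. Theorem~\ref{thm:algebra} is a consequence of a statement about derived rings, for which we need a definition.

\begin{definition}
A map of complexes is an \emph{$N$-equivalence} if it is bijective on $H^i$ for $i\le N$ and injective on $H^{N+1}$. Two cosimplicial commutative $k$-algebras have the \emph{same $N$-type} if they are connected by a zigzag of algebra maps which are $N$-equivalences.
\end{definition}

A nonnegatively graded commutative dg algebra $A$ determines a cosimplicial commutative algebra $\DK(A)$ whose normalization is $A$ (Construction~\ref{con:dk}). We call $A$ \emph{admissible} if $H^0(A)=k$, $H^1(A)=0$ and all $H^i(A)$ are finite-dimensional. Over $\mathbf Q$, these are Sullivan's models of simply connected spaces of finite type \cite{Sul}.

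\begin{theorem}[Realization theorem]\label{thm:main}
Let $A$ be an admissible commutative dg algebra over $k$ and let $n\ge2$. There is a smooth projective variety $X$ of dimension $n$ such that $R\Gamma(X,\cO)$ has the same $(n-1)$-type as $\DK(A)$. Consequently,
\[ \tau_{\le n-1}\UU(X)\simeq\tau_{\le n-1}\Spec\DK(A). \]
(cf.~Proposition~\ref{prop:variety}.)
\end{theorem}

Thus $H^*(X,\cO)$ and $H^*(A)$ have the same products and Massey products in degrees less than $n$. Our varieties are quotients of complete intersections by infinitesimal group schemes. The substance of the paper is the construction of these group schemes, which gives an analogue of the theorem of Kan and Thurston \cite{KT}.

\begin{theorem}[Kan--Thurston theorem for infinitesimal group schemes]\label{thm:kt}
Let $A$ be an admissible commutative dg algebra over $k$ and let $N\ge1$. There is a finite connected group scheme $H$ over $k$ such that $R\Gamma(BH,\cO)$ has the same $N$-type as $\DK(A)$. In particular, the algebras $H^*(H,k)$ and $H^*(A)$ agree in degrees at most $N$. (cf.~Proposition~\ref{prop:kt}.)
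\end{theorem}

We prove both theorems more generally for cosimplicial algebras whose augmentation ideal has divided powers (Definition~\ref{def:pd}).

\begin{example}\label{ex:charzero}
Theorem~\ref{thm:algebra} applies to the homogeneous coordinate ring of any projective scheme, with its generators placed in degree $2$. Already $A=k[x,y]/(xy)$ and $n\ge7$ give a variety with no complex counterpart. Indeed, Hodge symmetry would give holomorphic $2$-forms $\alpha,\beta$ with $\alpha^3\ne0$, $\beta\ne0$ and $\alpha\wedge\beta=0$. But multiplication by $\alpha$ is injective on $2$-forms at every point where $\alpha^3\ne0$.
\end{example}

Let us explain the difficulty. Sullivan's method builds $\Spec A$ from the stacks $K(\GG_a,n)$. In characteristic $p$, the group $H^n(K(\GG_a,n),\cO)$ is infinite-dimensional because of Frobenius. If one replaces $\GG_a$ by $\alpha_p$, a Bockstein class appears in degree $n+1$, and killing it creates another one. This process only stops at $\GG_a^\sharp$, the divided power hull of the origin in $\GG_a$, which is not of finite type.

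Our main observation is that $K(\GG_a^\sharp,n)$ has a different model. Let $L$ be a vector space of large dimension and let $L^\sharp$ be the divided power hull of its origin. In a range of degrees, $K(\GG_a^\sharp,n)$ has the cohomology of
\[ \bigl[\bigl(K(L^\vee,n-1)\times BL^\sharp\bigr)/\GL(L)\bigr], \]
the fundamental class being the pairing of the two tautological classes. In this model, a class of weight $j$ on the first factor contributes only in degrees at least $j$. Replacing $L^\vee$ by its $r$-th Frobenius kernel changes only the classes of weight at least $p^r$. The Bockstein classes are therefore pushed into arbitrarily high degrees. We show that this model can be attached along any cohomology class, compatibly with divided powers (Proposition~\ref{prop:tower}).

The cohomology of $L^\sharp\rtimes\GL(L)$ is a form of Ringel duality, and we use its relation to derived functors of non-additive functors, which is due to Touz\'e \cite{Tou}. Cosimplicial divided power algebras also appear in Petrov's work \cite{Pet}. The comparison of an algebraic group with its finite subgroup schemes through weights goes back to \cite{CPSK}.

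\subsection*{Further remarks}
Our results do not classify all unipotent homotopy types of varieties. We have no control over $H^n(X,\cO)$ in the top degree. Moreover, Frobenius acts by zero on $H^i(X,\cO)$ for $0<i<n$ in all our examples. In particular, we do not treat formal spheres of finite height, and we do not settle the questions of \cite{MR} on the heights of Calabi--Yau varieties or on the derived invariance of $\UU(X)$. It would be interesting to know whether Theorem~\ref{thm:kt} extends to all cosimplicial Artin local algebras with $H^0=k$ and $H^1=0$.

\subsection*{Outline of the paper}
In Section~\ref{sec:pd}, we reduce to divided power algebras built from finitely many cells. In Section~\ref{sec:poly}, we realize these by towers of Eilenberg--MacLane fibrations over the classifying stack of $L^\sharp\rtimes\GL(L)$. In Section~\ref{sec:kt}, we make these towers finite and then remove their higher homotopy groups, which proves Theorem~\ref{thm:kt}. Theorems~\ref{thm:algebra} and~\ref{thm:main} are deduced in Section~\ref{sec:var}.

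\subsection*{Notations and conventions}
We fix an integer $N\ge1$. Stacks are higher stacks for the fpqc topology, as in \cite{Toe,MR}. A finite connected group scheme is called infinitesimal. We write $\varphi$ for the relative Frobenius, $G[\varphi^r]$ for the $r$-th Frobenius kernel, and $V^{(r)}$ for the $r$-th Frobenius twist. A finite-dimensional vector space is also regarded as a vector group.

Functors such as $\otimes$, $\Sym$ and the divided power algebra $\Gamma$ are applied degreewise to cosimplicial vector spaces. We write $\delta$ for the coboundary, and all cochains are normalized. Let $S^n$ and $D^n$ be the cosimplicial vector spaces whose normalizations are $k[-n]$ and the acyclic complex $k\to k$ in degrees $n,n+1$. There is an exact sequence $0\to S^{n+1}\to D^n\to S^n\to0$. A map $S^n\to V$ is an $n$-cocycle of $V$, and a map $D^n\to V$ is an $n$-cochain. Cohomologous cocycles give homotopic maps, and degreewise functors preserve homotopies.

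A map is an $N$-equivalence if and only if its cone has no cohomology in degrees at most $N$. Hence $N$-equivalences are stable under composition, extensions, filtered colimits, homotopy limits, and tensor products with cosimplicial vector spaces. A map of bicosimplicial vector spaces which is an $N$-equivalence on the rows $0,\dots,N+1$ induces an $N$-equivalence on the diagonals. We use these facts without comment.

\section{Some results on cosimplicial divided power algebras}\label{sec:pd}
In this section, we construct cell models for divided power algebras and show that commutative dg algebras give examples of such algebras.

\subsection{Cell algebras}

\begin{definition}\label{def:pd}
A \emph{PD algebra} is an augmented cosimplicial commutative algebra $R=k\oplus I$ with divided powers $\gamma_j$ on each ideal $I^q$ which are compatible with the cosimplicial operators. It is \emph{admissible} if $H^0(I)=H^1(I)=0$ and all $H^i(I)$ are finite-dimensional.
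\end{definition}

The free PD algebra on an $n$-cocycle is $\Gamma(S^n)$. Its advantage over $\Sym(S^n)$ is the following estimate.

\begin{lemma}\label{lem:conn}
For $n\ge2$ and $j\ge1$, the cohomology of $\Gamma^j(S^n)$ lies in degrees at least $n+2j-2$.
\end{lemma}
\begin{proof}
The dual complex is the derived symmetric power $L\Sym^j(k[n])$. By d\'ecalage \cite[Prop.~I.4.3.2.1]{Ill}, this is $L\Gamma^j(k[n-2])[2j]$. The simplicial vector space associated with $k[n-2]$ vanishes below degree $n-2$, and hence so does its $j$-th divided power.
\end{proof}

\begin{construction}[Attaching a cell]\label{con:cell}
Let $R=k\oplus I$ be a PD algebra, let $n\ge2$, and let $z$ be an $(n+1)$-cocycle of $I$. Set
\[ R\langle z\rangle=R\otimes_{\Gamma(S^{n+1})}\Gamma(D^n). \]
In each degree, this is a divided power polynomial algebra over $R$. To extend a divided power homomorphism $f$ from $R$ to $R\langle z\rangle$ is to choose a cochain $x$ in the divided power ideal of the target with $\delta x=f(z)$. The submodules $\Fil_j=R\cdot\Gamma^{\le j}(D^n)$ form an exhaustive filtration with
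\[ \gr_jR\langle z\rangle=R\otimes\Gamma^j(S^n). \]
A \emph{cell algebra} is a PD algebra obtained from $k$ by finitely many such steps. Cell algebras are admissible by Lemma~\ref{lem:conn}.
\end{construction}

\begin{proposition}\label{prop:cell}
For every admissible PD algebra $R$, there is a cell algebra $R'$ and a map of PD algebras $R'\to R$ which is an $N$-equivalence.
\end{proposition}
\begin{proof}
Suppose that $f\colon R'\to R$ is a map from a cell algebra whose cone $K$ has no cohomology below degree $n$. We may start with $R'=k$ and $n=2$. The space $H^n(K)$ is finite-dimensional. A nonzero class in it is represented by a pair $(z,x)$ in the augmentation ideals, where $z$ is an $(n+1)$-cocycle of $R'$ and $\delta x=f(z)$. This pair extends $f$ to $R'\langle z\rangle$.

By Lemma~\ref{lem:conn} and the admissibility of $R'$, the only cohomology of $R'\langle z\rangle/R'$ in degrees at most $n+1$ is a copy of $k$ in degree $n$. It maps onto the line in $H^n(K)$ spanned by the chosen class. Thus the new cone has no cohomology below degree $n$, and its $H^n$ has smaller dimension. After finitely many steps, the cone has no cohomology in degrees at most $N$.
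\end{proof}

\subsection{Divided powers on commutative dg algebras}
We recall the denormalization of a dg algebra (cf.~\cite{HS,CC}) in a form which makes divided powers visible.

\begin{construction}\label{con:dk}
Let $\Lambda_q$ be the exterior algebra on elements $e_0,\dots,e_q$ of degree $-1$, with $de_i=1$. A map $f\colon[q]\to[q']$ acts by $e_i\mapsto e_{f(i)}$. For a nonnegatively graded commutative dg algebra $A$, we define a cosimplicial commutative algebra by
\[ \DK(A)^q=Z^0(A\otimes\Lambda_q). \]
Let $K_q$ be the span of the elements $v_i=e_i-e_{i-1}$. The elements of $\DK(A)^q$ are precisely those of the form $x-e_0\,dx$ with $x\in\bigoplus_jA^j\otimes\wedge^jK_q$. Such an element is normalized if and only if $x\in A^q\otimes v_1\cdots v_q$. It follows that
\[ a\longmapsto(-1)^{q(q+1)/2}\,d(a\,e_0\cdots e_q),\qquad a\in A^q, \]
identifies $A$ with the normalization of $\DK(A)$. This map carries $d$ to $\delta$ and the product to the Alexander--Whitney product.
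\end{construction}

\begin{proposition}\label{prop:dk}
If $A$ is an admissible commutative dg algebra, then $\DK(A)$ is quasi-isomorphic, as a cosimplicial commutative algebra, to an admissible PD algebra.
\end{proposition}
\begin{proof}
The sum of $k$, a complement of $dA^1$ in $A^2$, and $A^{\ge3}$ is a quasi-isomorphic dg subalgebra of $A$. We may therefore assume that $A^0=k$ and $A^1=0$.

The degree zero part of $A\otimes\Lambda_q$ is $k\oplus J$, where $J=\bigoplus_SA^{|S|}e_S$ and $S$ runs over the subsets of $[q]$ with at least two elements. For $x=\sum_Sx_S\in J$, let $\gamma_j(x)$ be the $j$-th elementary symmetric function of the $x_S$.

To verify that these are divided powers, take the polynomial ring over $\mathbf Z$ with one variable of multidegree $S$ for each element of $A^{|S|}e_S$. Divide it by all monomials whose multidegree is not squarefree. The quotient is torsion free, and $x^j=j!\,\gamma_j(x)$ holds in its augmentation ideal, with $\gamma_j$ defined by the same formula. This ideal surjects onto $J$ compatibly with the $\gamma_j$, so the divided power identities hold in $J$. The identity $\gamma_j(cx)=c^j\gamma_j(x)$ for $c\in k$ is clear.

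This is the unique divided power structure with $\gamma_j(ae_S)=0$ for all $j\ge2$. It is therefore compatible with the cosimplicial operators. Finally, $x_S\,dx_S=0$ because $|S|\ge2$. Hence $d\gamma_j(x)=\gamma_{j-1}(x)\,dx$, and the $\gamma_j$ preserve $J\cap\DK(A)^q$.
\end{proof}

\section{Divided power algebras via polynomial representations}\label{sec:poly}
In this section, we realize every cell algebra by a simplicial affine scheme built from representations of a single group scheme $P$. The main result is Proposition~\ref{prop:tower}.

\subsection{Recollections on polynomial representations}
Let $L$ be a finite-dimensional vector space and let $G=\GL(L)$. The \emph{weights} of a $G$-module are its weights for the central $\GG_m$, so that $L$ has weight $1$. A module without vectors of weight $0$ has no cohomology.

Let $j\le\dim L$. We use the following facts from \cite[Thm.~2.10, Thm.~3.2, Cor.~3.13]{FS}. The finite-dimensional polynomial $G$-modules of weight $j$ are the values $F(L)$ of the homogeneous strict polynomial functors $F$ of degree $j$. For every finite-dimensional vector space $E$, the Yoneda maps are isomorphisms
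\begin{align}
R\Hom_G(\Gamma^j(L\otimes E^\vee),F(L))&\simeq F(E),\label{eq:proj}\\
R\Hom_G(F(L),\Sym^j(L\otimes E))&\simeq F(E^\vee)^\vee.\label{eq:inj}
\end{align}
Each $F(L)$ has a right resolution by finite sums of modules $\Sym^j(L\otimes E)$. The case $j=0$ says that $R\Gamma(G,k)=k$. We will also use that the cohomology of a $G$-module is unchanged by restriction to a Borel subgroup \cite[II.4.7]{Jan}.

\subsection{The group scheme $P$}
From now on, $L$ has dimension $N+1$. Let
\[ L^\sharp=\Spec\Gamma(L^\vee),\qquad P=L^\sharp\rtimes G, \]
where the group law on $L^\sharp$ is induced by addition on $L$.

We write $B_\bullet P$ for the nerve of $P$. For a $P$-module $F$, we write $C(P,F)$ for the cosimplicial vector space of cochains, with terms $\cO(P^q)\otimes F$. If $F$ is itself cosimplicial, $C(P,F)$ denotes the diagonal. We call a $P$-module \emph{polynomial} if its restriction to $G$ is polynomial.

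In any $P$-module, the sum of the weight spaces of weights at least $j$ is a submodule, and $L^\sharp$ acts trivially on the associated graded module. Since every module is a union of finite-dimensional ones, many statements reduce to finite-dimensional $G$-modules of a single weight.

For a $G$-module $F$, the object $C(P,F)$ is the diagonal of
\begin{equation}\label{eq:bi}
C\bigl(G,\cO(B_\bullet L^\sharp)\otimes F\bigr),\qquad\text{where }\ \cO(B_\bullet L^\sharp)=\Gamma(L^\vee\otimes S^1).
\end{equation}
If $F$ has weight $j$, only the summand $\Gamma^j(L^\vee\otimes S^1)\simeq\wedge^jL^\vee[-j]$ contributes. Therefore,
\begin{equation}\label{eq:ringel}
R\Gamma(P,F)\simeq R\Hom_G(\wedge^jL,F)[-j],
\end{equation}
where the right-hand side is read as zero for $j<0$.

\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If all weights of a $P$-module $F$ are at least $j$, then $H^i(P,F)=0$ for $i<j$. If all weights of $F$ are negative, then $R\Gamma(P,F)=0$.
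\item Let $F=\Sym^a(\Sym^bL\otimes E)\otimes F'$, where $a\ge1$, $b\ge2$, $E$ is a finite-dimensional vector space, and $F'$ is a finite-dimensional polynomial $G$-module. Then $H^i(P,F)=0$ for $i\le N+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:ringel}. In part (2), we may assume that $F$ has a single weight $j$, and by (1) that $j\le N+1$. Regard $F$ as a strict polynomial functor, and let $S_1$ be the simplicial vector space dual to $S^1$. The normalization of $\Gamma^j(L\otimes S^1)$ is a bounded complex quasi-isomorphic to $\wedge^jL[-j]$. Hence \eqref{eq:proj} and \eqref{eq:ringel} give
\[ R\Gamma(P,F)\simeq F(S_1)[-2j], \]
which is Touz\'e's formula \cite{Tou}. Now $\Sym^b(S_1)\simeq(\wedge^bk)[b]=0$. So $\Sym^b(S_1)$ is simplicially contractible, and the same holds for $\Sym^a(\Sym^b(S_1)\otimes E)\otimes F'(S_1)$.
\end{proof}

\begin{construction}[Divided powers on cochains]\label{con:pdcochain}
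Let $J\subset\cO(B_\bullet P)$ be the ideal of $B_\bullet G$. In degree $q$, it is $\Gamma^{>0}((L^\vee)^{\oplus q})\otimes\cO(G^q)$, so it has divided powers. These are compatible with the cosimplicial operators, since the whole situation is defined and flat over $\mathbf Z$. They extend uniquely to $J\cdot\mathscr A$ for every cosimplicial algebra $\mathscr A$ which is degreewise flat over $\cO(B_\bullet P)$ \cite[Cor.~3.22]{BO}.

For a cosimplicial $P$-module $\cM$, put $C_0(P,\cM)=J\cdot C(P,\cM)$. This is the kernel of the restriction to $C(G,\cM)$. If $\cM$ has positive weights, then $C_0(P,\cM)\to C(P,\cM)$ is a quasi-isomorphism. Taking $\mathscr A=C(P,\Sym\cM)$, we obtain natural maps
\[ \Gamma^j(C_0(P,\cM))\to C(P,\Sym^j\cM). \]
\end{construction}

The $P$-module $\cO(P/G)=\Gamma(L^\vee)$ is the union of its submodules $\Gamma^{\le w}(L^\vee)$. For $w\ge1$, we define $V(w)$ by the exact sequence
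\begin{equation}\label{eq:ext}
0\to k\to\Gamma^{\le w}(L^\vee)\to V(w)\to0.
\end{equation}
The dual $V(w)^\vee$ is polynomial, with graded pieces $L,\Sym^2L,\dots,\Sym^wL$. Under the projection $V(w)^\vee\to L$, the class of \eqref{eq:ext} maps, up to sign, to the class of the tautological $1$-cocycle $P\to L^\sharp\to L$. The latter generates $H^1(P,L)=k$.

The next proposition is the precise form of the observation in the introduction.

\begin{proposition}\label{prop:free}
Let $n\ge2$ and $\cM=V(w)^\vee\otimes S^{n-1}$. Let $\xi\colon S^n\to C_0(P,\cM)$ be a cocycle with nonzero class. For every polynomial $P$-module $F$ and every $j\ge0$, the induced map
\[ \Gamma^j(S^n)\otimes C(P,F)\to C(P,\Sym^j\cM\otimes F) \]
is an $N$-equivalence.
\end{proposition}
\begin{proof}
We may assume that $F$ is a finite-dimensional $G$-module of a single weight $l$. If $j+l>N+1$, then neither side has cohomology in degrees at most $N+1$, by Lemmas~\ref{lem:conn} and~\ref{lem:vanish}. So let $j+l\le N+1$.

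In each cosimplicial degree, the kernel of
\[ \Sym^j\cM\otimes F\to\Sym^j(L\otimes S^{n-1})\otimes F \]
is filtered by modules as in Lemma~\ref{lem:vanish}(2). It therefore has no cohomology in degrees at most $N+1$. Moreover, $H^1(P,V(w)^\vee)\to H^1(P,L)$ is injective by Lemma~\ref{lem:vanish}(1), so the image of $\xi$ still has nonzero class. It thus suffices to show that the map is a quasi-isomorphism when $\cM=L\otimes S^{n-1}$. After resolving $F$, we may also assume that $F=\Sym^l(L\otimes E)$.

For a degreewise finite-dimensional cosimplicial vector space $E'$, the tautological $1$-cocycle gives a map $S^1\otimes E'\to C_0(P,L\otimes E')$. We obtain maps
\[ \theta_{E'}\colon\Gamma^i(S^1\otimes E')\to C(P,\Sym^i(L\otimes E')), \]
which together form a map of algebras. We claim that they are quasi-isomorphisms for $i\le N+1$.

It is enough to treat constant $E'$. We use \eqref{eq:bi} and write $K$ for a term of $S^1$. Then $\theta_{E'}$ comes from the maps
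\[ \Gamma^i(K\otimes E')\to\bigl(\Gamma^i(L^\vee\otimes K)\otimes\Sym^i(L\otimes E')\bigr)^G=\Hom_G\bigl(\Sym^i(L\otimes K^\vee),\Sym^i(L\otimes E')\bigr), \]
which send $\gamma_i(z)$ to $\Sym^i(\id_L\otimes z)$ for $z\colon K^\vee\to E'$. By \eqref{eq:inj}, these maps are bijective and the higher $\mathrm{Ext}$ groups vanish. This proves the claim.

By the case $i=1$, the map $\xi$ is homotopic to the composite of $\theta_{S^{n-1}}$ with a homotopy equivalence $S^n\to S^1\otimes S^{n-1}$. Also, $\theta_E$ identifies $\Gamma^l(S^1\otimes E)$ with $C(P,F)$ up to quasi-isomorphism. Our map thereby becomes
\[ \Gamma^j(S^1\otimes S^{n-1})\otimes\Gamma^l(S^1\otimes E)\to C\bigl(P,\Sym^j(L\otimes S^{n-1})\otimes\Sym^l(L\otimes E)\bigr). \]
This is the summand of bidegree $(j,l)$ of $\theta_{S^{n-1}\oplus E}$, so it is a quasi-isomorphism.
\end{proof}

\subsection{Realizing cell algebras by towers}
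For a simplicial affine scheme $Y$ over $B_\bullet P$ and a cosimplicial $P$-module $F$, we put
\[ C(Y,F)=\cO(Y)\otimes_{\cO(B_\bullet P)}C(P,F),\qquad Y_G=Y\times_{B_\bullet P}B_\bullet G. \]

\begin{construction}[Killing a cocycle]\label{con:kill}
Suppose that $Y\to B_\bullet P$ has a section $\sigma$. Let $V$ be a finite-dimensional $P$-module, let $m\ge1$, and let $a$ be an $(m+1)$-cocycle of $C(Y,V)$ with $\sigma^*a=0$. Pairing with $a$ gives an $\cO(Y)$-linear map $C(Y,V^\vee\otimes S^{m+1})\to\cO(Y)$. Define $Y[a]$ by
\[ \cO(Y[a])=\cO(Y)\otimes_{C(Y,\Sym(V^\vee\otimes S^{m+1}))}C(Y,\Sym(V^\vee\otimes D^m)). \]
In each degree, this is a polynomial algebra over $\cO(Y)$. The filtration by polynomial degree satisfies
\begin{equation}\label{eq:gr}
\gr_jC(Y[a],F)=C\bigl(Y,\Sym^j(V^\vee\otimes S^m)\otimes F\bigr).
\end{equation}
The identity of $V$ and the universal cochain of $D^m$ define an $m$-cochain $y_0$ of $C(P,V\otimes V^\vee\otimes D^m)$. Its image $y$ in $C(Y[a],V)$ satisfies $\delta y=a$. We extend $\sigma$ to $Y[a]$ by sending $V^\vee\otimes D^m$ to zero.

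Geometrically, $Y[a]\to Y$ is the pullback along $a$ of the path fibration of the simplicial group scheme $K(V,m+1)$, twisted by the action of $P$. The construction makes sense for any affine group scheme in place of $P$.
\end{construction}

\begin{definition}
A \emph{$P$-tower} is a simplicial scheme obtained from $B_\bullet P$ by finitely many applications of Construction~\ref{con:kill}, each with a module of the form $V(w)$.
\end{definition}

\begin{lemma}\label{lem:acyclic}
Let $Y$ be a $P$-tower. Then $\cO(Y_G)$ and $C(Y,\cO(P/G))$ have no cohomology in positive degrees. If $F$ has positive weights, then $C(Y_G,F)$ is acyclic.
\end{lemma}
\begin{proof}
Since $P=L^\sharp\times G$ as a scheme, Shapiro's lemma gives $R\Gamma(P,F'\otimes\cO(P/G))\simeq R\Gamma(G,F')$ for every $P$-module $F'$. After repeated use of \eqref{eq:gr}, all the assertions follow from two facts: $R\Gamma(G,k)=k$, and $R\Gamma(G,F')=0$ when $F'$ has positive weights.
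\end{proof}

\begin{proposition}\label{prop:tower}
Let $R=k\oplus I$ be a cell algebra. There is a $P$-tower $Y$ and a cosimplicial divided power homomorphism $f\colon(R,I)\to(\cO(Y),J\cdot\cO(Y))$ such that
\begin{equation}\label{eq:kunneth}
R\otimes C(P,F)\to C(Y,F)
\end{equation}
is an $N$-equivalence for every polynomial $P$-module $F$. In particular, $f$ is an $N$-equivalence.
\end{proposition}
\begin{proof}
The last assertion is the case $F=k$, since $R\Gamma(P,k)=k$. We argue by induction on the number of cells, starting with $Y=B_\bullet P$ for $R=k$. Suppose that $(Y,f)$ has been constructed for $R$. Let $z$ be an $(n+1)$-cocycle of $I$ with $n\ge2$, and put $R'=R\langle z\rangle$.

\smallskip\noindent\textit{Step 1: the next stage of the tower.}
By Lemma~\ref{lem:acyclic}, the cocycle $f(z)$ becomes a coboundary in $C(Y,\cO(P/G))$. Hence $f(z)=\delta\tilde a$ for an $n$-cochain $\tilde a$ of $C(Y,\Gamma^{\le w}(L^\vee))$ and some $w\ge1$. Put $V=V(w)$. The image $a$ of $\tilde a$ in $C(Y,V)$ is a cocycle.

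The weights of $V$ are negative, so $\sigma^*a$ is a coboundary by Lemma~\ref{lem:vanish}(1). After changing $\tilde a$ by a coboundary pulled back from $B_\bullet P$, we may assume that $\sigma^*a=0$. Set $Y'=Y[a]$, where $m=n-1\ge1$, and put $\cM=V^\vee\otimes S^{n-1}$.

\smallskip\noindent\textit{Step 2: extending $f$.}
Lift $y_0$ to a cochain of $C(P,\Gamma^{\le w}(L^\vee)\otimes V^\vee\otimes D^{n-1})$, and let $\tilde y$ be the image of this lift in $C(Y',\Gamma^{\le w}(L^\vee))$. Since $\delta y=a$, the cochain
\[ x=\tilde a-\delta\tilde y \]
has coefficients in $k$. It lies in $\Fil_1\cO(Y')$ and satisfies $\delta x=f(z)$. Its image $\bar x$ in $\gr_1\cO(Y')=C(Y,\cM)$ is pulled back from a cocycle of $C(P,\cM)$. Up to sign, this cocycle represents the class of \eqref{eq:ext} in $H^n(P,\cM)=H^1(P,V^\vee)$, which is nonzero. Choose a cocycle $\xi$ of $C_0(P,\cM)$ in the same class.

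The restriction of $x$ to $Y'_G$ is a cocycle, because $f(z)\in J\cdot\cO(Y)$. By Lemma~\ref{lem:acyclic} and \eqref{eq:gr}, it is a coboundary in $\Fil_1\cO(Y'_G)$. After changing $x$ by a coboundary in $\Fil_1\cO(Y')$, we may therefore assume that $x\in J\cdot\Fil_1\cO(Y')$. Now $x$ extends $f$ to a divided power homomorphism $f'\colon R'\to\cO(Y')$.

The cocycles $\bar x$ and $\xi$ are still cohomologous in $C(Y,\cM)$. They are cohomologous in $J\cdot C(Y,\cM)$ as well, since $C(Y_G,\cM)$ is acyclic.

\smallskip\noindent\textit{Step 3: comparing the filtrations.}
For $t_\alpha\in J$ and $x_\alpha\in\Fil_1\cO(Y')$, we have
\[ \gamma_j\Bigl(\sum_\alpha t_\alpha x_\alpha\Bigr)=\sum_{\sum j_\alpha=j}\ \prod_\alpha\gamma_{j_\alpha}(t_\alpha)\,x_\alpha^{j_\alpha}. \]
This lies in $\Fil_j$, and its image in $\gr_j$ is given by the same formula in $C(Y,\Sym\cM)$. Thus $R'\otimes C(P,F)\to C(Y',F)$ respects the filtrations. On $\gr_j$, it is the map
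\[ R\otimes\Gamma^j(S^n)\otimes C(P,F)\to C(Y,\Sym^j\cM\otimes F) \]
induced by $f$ and the divided powers of $\bar x\colon S^n\to J\cdot C(Y,\cM)$.

By Step 2, we may replace $\bar x$ by $\xi$ without changing the homotopy class of this map. It then factors as
\[ R\otimes\Gamma^j(S^n)\otimes C(P,F)\to R\otimes C(P,\Sym^j\cM\otimes F)\to C(Y,\Sym^j\cM\otimes F). \]
The first arrow is an $N$-equivalence by Proposition~\ref{prop:free}. The second is one by the inductive hypothesis, applied to each term of the cosimplicial module $\Sym^j\cM\otimes F$. Both filtrations are exhaustive, so \eqref{eq:kunneth} is an $N$-equivalence for $(Y',f')$.
\end{proof}

\section{A Kan--Thurston theorem for infinitesimal group schemes}\label{sec:kt}
In this section, we first replace a $P$-tower by a stack whose homotopy group schemes are finite. We then replace that stack by a classifying stack.

\subsection{Passing to Frobenius kernels}

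\begin{lemma}\label{lem:finite}
Let a torus $T$ act on a smooth connected unipotent group $U$. Assume that some cocharacter $\lambda$ of $T$ has positive weights on the augmentation ideal of $\cO(U)$. Let $F$ be a finite-dimensional $U\rtimes T$-module. Then there are $r,t\ge1$ such that
\[ R\Gamma(U\rtimes T,F)\to R\Gamma(U[\varphi^r]\rtimes T[\varphi^t],F) \]
is an $N$-equivalence.
\end{lemma}
\begin{proof}
The two sides are $C(U,F)^T$ and $C(U[\varphi^r],F)^{T[\varphi^t]}$. The kernel of $\cO(U^q)\to\cO(U[\varphi^r]^q)$ has $\lambda$-weights at least $p^r$. Hence $C(U,F)^T=C(U[\varphi^r],F)^T$ for large $r$. Only finitely many characters of $T$ occur in $C(U[\varphi^r],F)$ in degrees at most $N+2$. For large $t$, none of the nontrivial ones becomes trivial on $T[\varphi^t]$.
\end{proof}

By taking direct sums, we can apply the lemma to finitely many modules at once.

\begin{definition}
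Let $H$ be an infinitesimal group scheme. A \emph{finite tower of level at most $m$} over $BH$ is a sequence of stacks
\[ \cY=\cY_c\to\dots\to\cY_0=BH \]
in which $\cY_i$ is the stack of trivializations of a class in $H^{m_i+1}(\cY_{i-1},M_i[\varphi])$. Here $M_i$ is a finite-dimensional $H$-module and $1\le m_i\le m$. Thus $\cY_i\to\cY_{i-1}$ is a torsor under $K(M_i[\varphi],m_i)$.
\end{definition}

\begin{remark}\label{rem:devissage}
Let $M\subset V$ be finite-dimensional $H$-modules. The group scheme $V[\varphi^r]/M[\varphi]$ has an $H$-stable filtration with quotients $(V/M)[\varphi]$ and $V^{(i)}[\varphi]$ for $0<i<r$. A class with these coefficients can be trivialized one quotient at a time. We may therefore allow such coefficients in a finite tower without changing its level.
\end{remark}

\begin{proposition}\label{prop:finite}
For every $P$-tower $Y$, there is an infinitesimal group scheme $H$ and a finite tower $\cY$ over $BH$ such that $R\Gamma(\cY,\cO)$ has the same $N$-type as $\cO(Y)$.
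\end{proposition}
\begin{proof}
Let $(V_i,m_i,a_i)$ be the data defining $Y$. We make three replacements.

\smallskip\noindent\textit{Step 1: the vector groups.}
Choose $r$ with $p^r\ge N+2$. Let $\overline Y\subset Y$ be defined by the $p^r$-th powers of the functions vanishing on the section $\sigma$. Since $\sigma^*a_i=0$, the simplicial scheme $\overline Y$ is built exactly as $Y$ is, with $V_i[\varphi^r]$ in place of $V_i$. In formulas, $\Sym$ is replaced by its quotient $\overline{\Sym}$ by the $p^r$-th powers of the generators.

By \eqref{eq:gr}, the kernel of $\cO(Y)\to\cO(\overline Y)$ is built by extensions and filtered colimits from objects $C(P,F)$, where $F$ has weights at least $p^r$. Lemma~\ref{lem:vanish}(1) shows that $\cO(Y)\to\cO(\overline Y)$ is an $N$-equivalence. The associated graded object of $\cO(\overline Y)$, for the successive filtrations \eqref{eq:gr}, is $C(P,F^\bullet)$ with
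\[ F^\bullet=\bigotimes_i\overline{\Sym}(V_i^\vee\otimes S^{m_i}). \]
Each $F^q$ is finite-dimensional.

\smallskip\noindent\textit{Step 2: the group $L^\sharp$.}
The elements of degree less than $p^s$ generate a finite-dimensional $G$-stable Hopf subalgebra of $\Gamma(L^\vee)$. Let $L_s^\sharp$ be the corresponding infinitesimal quotient of $L^\sharp$, and put $P_s=L_s^\sharp\rtimes G$. We have $\cO(P)=\bigcup_s\cO(P_s)$. So for large $s$, the modules $V_i$ and the cocycles $a_i$ are defined over $B_\bullet P_s$, and $\overline Y$ is the pullback of a tower $\overline Y_s$ over $B_\bullet P_s$.

For any $P_s$-module $F$, we have
\begin{equation}\label{eq:hs}
R\Gamma(P_s,F)\simeq R\Gamma(G,C(L_s^\sharp,F)),
\end{equation}
and similarly for $P$. The cokernel of $\cO(B_\bullet L_s^\sharp)\to\cO(B_\bullet L^\sharp)$ has weights at most $-p^s$. Hence $R\Gamma(P_s,F)\simeq R\Gamma(P,F)$ if all weights of $F$ are less than $p^s$. We choose $s$ so that this applies to $F^0,\dots,F^{N+1}$. Then $\cO(\overline Y_s)\to\cO(\overline Y)$ is an $N$-equivalence.

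\smallskip\noindent\textit{Step 3: the group $G$.}
In \eqref{eq:hs}, we may replace $G$ by a Borel subgroup. Apply Lemma~\ref{lem:finite} to this subgroup and to the modules $\cO((L_s^\sharp)^b)\otimes F^q$ with $b,q\le N+1$. We obtain an infinitesimal subgroup scheme $G'\subset G$. Put $H=L_s^\sharp\rtimes G'$ and $Z=\overline Y_s\times_{B_\bullet P_s}B_\bullet H$. Then $\cO(\overline Y_s)\to\cO(Z)$ is an $N$-equivalence.

Let $\cY$ be the stack presented by $Z$, so that $R\Gamma(\cY,\cO)\simeq\cO(Z)$. Each stage of $Z$ is a pullback of the path fibration of $K(V_i[\varphi^r],m_i+1)$, twisted by $H$. This is a Kan fibration of simplicial presheaves, so the pullback is a homotopy pullback, and it remains one after sheafification. By Remark~\ref{rem:devissage}, the stack $\cY$ is a finite tower over $BH$.
\end{proof}

\subsection{Removing the higher homotopy group schemes}

\begin{definition}
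A morphism of stacks $\cX\to\cY$ is \emph{$N$-acyclic} if $\cO(S)\to R\Gamma(\cX\times_\cY S,\cO)$ is an $N$-equivalence for every affine scheme $S$ over $\cY$.
\end{definition}

By passing to limits, the same property then holds with any stack over $\cY$ in place of $S$. Thus $N$-acyclic morphisms are stable under base change and composition, and they induce $N$-equivalences on $R\Gamma(-,\cO)$. Suppose that $\cY$ is pointed and connected, and let $\Phi$ be the fibre over the base point. By flat descent, it then suffices to check that $\cO(S)\to R\Gamma(\Phi\times S,\cO)$ is an $N$-equivalence for all affine $S$.

Our source of acyclic morphisms is the following variant of the familiar vanishing of the stable cohomology of affine groups.

\begin{lemma}\label{lem:affine}
Let $I$ and $E$ be finite-dimensional vector spaces, and put $\widetilde I=I\oplus E$. Let $Q=\Hom(E,I)\rtimes\GL(E)$ be the group of automorphisms of $\widetilde I$ which fix $I$ pointwise. For every homogeneous strict polynomial functor $F$ of degree at most $\dim E$, we have
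\[ R\Gamma(Q,F(\widetilde I^\vee))\simeq F(0). \]
\end{lemma}
\begin{proof}
Let $\Omega=Q/\GL(E)$ be the affine space of linear retractions $\rho\colon\widetilde I\to I$. The cosimplicial module $\cO(\Omega^{\bullet+1})$ resolves $k$. A point $(\rho_0,\dots,\rho_q)$ of $\Omega^{q+1}$ gives a linear map $(\rho_0^\vee,\dots,\rho_q^\vee)\colon(I^\vee)^{\oplus(q+1)}\to\widetilde I^\vee$. Applying $F$ to it, we obtain maps
\begin{equation}\label{eq:retract}
F\bigl((I^\vee)^{\oplus(q+1)}\bigr)\to R\Gamma\bigl(Q,\cO(\Omega^{q+1})\otimes F(\widetilde I^\vee)\bigr)
\end{equation}
which are cosimplicial in $q$. By Shapiro's lemma, the target is
\[ R\Gamma\bigl(\GL(E),\Sym(E\otimes(I^\vee)^{\oplus q})\otimes F(I^\vee\oplus E^\vee)\bigr). \]
We apply \eqref{eq:proj} to the homogeneous components of the functor $F(I^\vee\oplus-)$. This identifies the target with $F(I^\vee\oplus(I^\vee)^{\oplus q})$. The map \eqref{eq:retract} is then induced by $(u_0,\dots,u_q)\mapsto(\sum u_i,u_1,\dots,u_q)$, so it is an isomorphism.

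Finally, the cosimplicial vector space with basis $[q]$ in degree $q$ is isomorphic to $D^0$, hence contractible. Therefore the source of \eqref{eq:retract} is homotopy equivalent to $F(0)$.
\end{proof}

\begin{proposition}\label{prop:flatten}
Let $H$ be an infinitesimal group scheme and let $\cY$ be a finite tower over $BH$. There is an infinitesimal group scheme $H'$ and an $N$-acyclic morphism $BH'\to\cY$.
\end{proposition}
\begin{proof}
We use induction on the level $m$, for all $H$ at once. Given an $N$-acyclic map from the classifying stack of an infinitesimal group scheme to one stage of the tower, we can pull back the next stage along it. It therefore suffices to treat the stack $\cZ$ of trivializations of a single class $c\in H^{m+1}(BH,M[\varphi])$. This stack is connected, and it has a $k$-point because $H^{m+1}(\Spec k,\alpha_p)=0$.

If $m=1$, then $\cZ=BH'$ for an extension $H'$ of $H$ by $M[\varphi]$, and we are done. Let $m\ge2$. We will construct an $N$-acyclic map to $\cZ$ from a finite tower of level at most $m-1$.

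\smallskip\noindent\textit{Step 1: killing $c$ in a larger group scheme.}
Embed $M$ in the finite-dimensional injective $H$-module $I=M\otimes\cO(H)$. The sequence $0\to I[\varphi^r]\to I\to I^{(r)}\to0$ gives
\[ H^{m+1}(BH,I[\varphi^r])\simeq H^m(H,I^{(r)}). \]
Under these isomorphisms, the inclusion $I[\varphi]\subset I[\varphi^r]$ raises the coordinates of a cochain to the power $p^{r-1}$. The coordinates of a normalized $m$-cochain lie in the maximal ideal of $\cO(H^m)$, which is nilpotent. We can thus fix $r$ such that $c$ maps to zero in $H^{m+1}(BH,I[\varphi^r])$.

\smallskip\noindent\textit{Step 2: enlarging $H$.}
For a finite-dimensional vector space $V$, put
\[ F_q(V)=H^q\bigl(K(V^\vee[\varphi^r],m-1),\cO\bigr)=H^q\bigl(\overline{\Sym}(V\otimes S^{m-1})\bigr), \]
where $\overline{\Sym}$ is again the quotient of $\Sym$ by $p^r$-th powers. We have $F_0=k$. For $q\ge1$, the functor $F_q$ is a sum of homogeneous strict polynomial functors of positive degrees. Let $e$ bound the degrees which occur in the finite-dimensional spaces $F_1(k),\dots,F_N(k)$. By the K\"unneth formula, $F_q$ has degree at most $eN$ for $q\le N$.

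Choose $E$ with $\dim E\ge eN$, and define $\widetilde I$ and $Q$ as in Lemma~\ref{lem:affine}. Then $R\Gamma(Q,k)=k$, and $R\Gamma(Q,F_q(\widetilde I^\vee))=0$ for $1\le q\le N$.

These groups do not change if we replace $\GL(E)$ by a Borel subgroup $U\rtimes T$. A cocharacter of $T$ with distinct positive weights on $E$, suitably ordered, has negative weights on the Lie algebra of $\Hom(E,I)\rtimes U$. Hence Lemma~\ref{lem:finite} applies. It yields an infinitesimal subgroup scheme
\[ Q'=\Hom(E,I)[\varphi^{r'}]\rtimes\bigl(U[\varphi^{r'}]\rtimes T[\varphi^t]\bigr)\subset Q \]
such that
\begin{equation}\label{eq:qprime}
H^i(Q',F_q(\widetilde I^\vee))=0\qquad\text{for } i,q\le N\text{ with }(i,q)\ne(0,0).
\end{equation}
Let $H$ act on $\widetilde I$ through $I$. This action normalizes $Q'$. Thus the infinitesimal group scheme $H_1=Q'\rtimes H$ acts on $\widetilde I$, and it acts on the submodules $M\subset I$ through $H$.

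\smallskip\noindent\textit{Step 3: lowering the level.}
By Step 1, the pullback of $c$ to $BH_1$ is the boundary of a class
\[ c'\in H^m(BH_1,\widetilde I[\varphi^r]/M[\varphi]). \]
Let $\cZ'$ be the stack of trivializations of $c'$. By Remark~\ref{rem:devissage}, it is a finite tower of level at most $m-1$ over $BH_1$.

A trivialization of $c'$ induces one of its boundary. This gives a map $\cZ'\to\cZ\times_{BH}BH_1$, which is a torsor under $K(\widetilde I[\varphi^r],m-1)$. The fibre $\Phi$ of $\cZ'\to\cZ$ over the base point is therefore a torsor under $K(\widetilde I[\varphi^r],m-1)$ over $BQ'$. Since $m\ge2$, any two local trivializations of this torsor are locally homotopic. Hence the $q$-th direct image of $\cO_\Phi$ on $BQ'$ is $F_q(\widetilde I^\vee)$ with its natural action.

The Leray spectral sequence and \eqref{eq:qprime} now show that $\cO(S)\to R\Gamma(\Phi\times S,\cO)$ is an $N$-equivalence for every affine $S$. So $\cZ'\to\cZ$ is $N$-acyclic, and we conclude by the inductive hypothesis for $\cZ'$.
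\end{proof}

\begin{proposition}\label{prop:kt}
For every admissible PD algebra $R$, there is an infinitesimal group scheme $H$ such that $R\Gamma(BH,\cO)$ has the same $N$-type as $R$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:cell}, we may assume that $R$ is a cell algebra. We then apply Propositions~\ref{prop:tower}, \ref{prop:finite} and~\ref{prop:flatten} in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kt}]
Combine Propositions~\ref{prop:dk} and~\ref{prop:kt}.
\end{proof}

\section{Unipotent homotopy types of smooth projective varieties}\label{sec:var}
It remains to pass from classifying stacks to varieties, and from $N$-types to Postnikov truncations. We start with a form of the Whitehead theorem.

\begin{lemma}\label{lem:whitehead}
Let $\cY\to\cY'$ be a morphism of affine stacks, each of which has a $k$-point and satisfies $H^0(\cO)=k$ and $H^1(\cO)=0$. If $R\Gamma(\cY',\cO)\to R\Gamma(\cY,\cO)$ is an $N$-equivalence, then $\tau_{\le N}\cY\simeq\tau_{\le N}\cY'$.
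\end{lemma}
\begin{proof}
Both stacks are simply connected, and their homotopy sheaves are commutative unipotent affine group schemes; see \cite[Thm.~2.4.5]{Toe} and \cite[\S3.2]{MR}.

By assumption, the relative cohomology $H^i(\cY',\cY;\pi)$ vanishes for $i\le N+1$ when $\pi=\GG_a$. This property of $\pi$ passes to products, kernels of surjections, extensions, and inverse limits of surjective towers. These operations produce every commutative unipotent affine group scheme from $\GG_a$, by means of the Verschiebung filtration (cf.~the end of \cite[\S6.1]{MR}).

Let $\cZ$ be either of the two truncations. It is an iterated principal fibration with fibres $K(\pi_i,i)$ for $2\le i\le N$. Obstruction theory thus shows that $\Map(\cY',\cZ)\to\Map(\cY,\cZ)$ is an equivalence. The claim follows from the Yoneda lemma.
\end{proof}

\begin{proposition}\label{prop:variety}
Let $R$ be an admissible PD algebra and let $n\ge2$. There is a smooth projective variety $X$ of dimension $n$ such that $R\Gamma(X,\cO)$ has the same $(n-1)$-type as $R$. Moreover, $\tau_{\le n-1}\UU(X)\simeq\tau_{\le n-1}\Spec R$.
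\end{proposition}
\begin{proof}
Take $N=n-1$ and let $H$ be as in Proposition~\ref{prop:kt}. The Godeaux--Serre construction (\cite[\S4.2]{Ray}; see also \cite[Cor.~3.7]{Kot}) gives a complete intersection $Z$ of dimension $n$ in a projective space, with a free action of $H$, such that $X=Z/H$ is smooth and projective.

The fibre of $X\to BH$ is $Z$. Although $Z$ may be singular, it satisfies $H^0(Z,\cO)=k$ and $H^i(Z,\cO)=0$ for $0<i<n$. Hence $X$ is connected and $X\to BH$ is $N$-acyclic. This proves the first assertion.

Every algebra in the zigzag that we have constructed admits an augmentation, and it has $H^0=k$ and $H^1=0$. The second assertion therefore follows from Lemma~\ref{lem:whitehead}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:algebra}]
Theorem~\ref{thm:main} follows from Propositions~\ref{prop:dk} and~\ref{prop:variety}. For Theorem~\ref{thm:algebra}, give $A$ the zero differential. By Construction~\ref{con:dk}, we have $H^*(\DK(A))\simeq A$ as graded algebras. An $(n-1)$-equivalence of cosimplicial algebras induces an isomorphism of their cohomology algebras modulo the elements of degree at least $n$. Since $H^i(X,\cO)=0$ for $i>n$, this gives the claim.
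\end{proof}

\end{document}
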